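\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\overline{\mathcal{P}}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{void}[thm]{}
\numberwithin{equation}{section}

\title[Height pairings and Cauchy--Schwarz]{Degenerating height pairings of algebraically trivial cycles via the Cauchy--Schwarz inequality}
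\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14G40, 14C30, 14C25}

\begin{document}

\begin{abstract}
Assuming Griffiths's conjecture on incidence equivalence, Z.~Chen showed that the logarithmic growth of the archimedean height pairing of two algebraically trivial cycles in a one-parameter degeneration is given by their geometric height pairing. We give a short unconditional proof. Once the cycles are separated by a blow-up, their archimedean pairing becomes a pairing of two smooth forms. Vertical cycles account for the logarithm, and the Cauchy--Schwarz inequality controls the rest. No asymptotic Hodge theory is used. In particular, the theorem of Brosnan--Pearlstein is recovered for these cycles, not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the main theorem of Chen \cite{Chen} from an elementary inequality on compact K\"ahler manifolds. We first state the theorem, then describe the earlier proofs and ours.

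\subsection{The problem}

\begin{void}[Setup]\label{setup}
Let $S$ be a smooth connected complex algebraic curve, $k$ its function field and $K$ an algebraic closure of $k$. Let $X\to S$ be smooth and projective, with connected fibers of dimension $n$. Fix $p,q\geq1$ with $p+q=n+1$. We consider cycles $Z,W$ on $X$ of codimensions $p,q$ which are flat over $S$, have disjoint supports and are homologically trivial on the fibers. Their classes on the generic fiber $X_k$ are denoted by $z,w$. Finally, $\Sbar$ is a smooth curve containing $S$ as a dense open subset.
\end{void}

\begin{void}[The archimedean side]
Put $h_\infty(s)=\langle Z_s,W_s\rangle_\infty$, the archimedean height pairing on $X_s$ (see \ref{green}). The \textbf{biextension bundle} $\BB_{Z,W}$ is the pullback of the metrized Poincar\'e bundle by the normal functions of $Z$ and $W$. All we need to know about it is that it is a smoothly metrized holomorphic line bundle on $S$, with a nowhere vanishing section $1_{Z,W}$ such that
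\begin{equation}\label{hain}
-\log\|1_{Z,W}\|=h_\infty ,
\end{equation}
see \cite[\S3]{Hain}. Its \textbf{Lear extension} $[\BB_{Z,W},\|.\|]_{\Sbar}$ is the extension to a $\Q$-line bundle on $\Sbar$ for which the metric stays continuous. There is at most one.
\end{void}

Brosnan and Pearlstein \cite[Theorem 24]{BP} proved that it exists: if $t$ is a coordinate centered at $s_0\in\Sbar$, then $h_\infty(t)+\mu_0\log|t|$ is continuous at $0$ for some $\mu_0\in\Q$. Chen \cite[Conjecture 1.5]{Chen} predicted that $\mu_0$ is the \textbf{local geometric height pairing} $\langle Z,W\rangle_{s_0}$, an intersection number on a regular model (Definition \ref{localpairing}). These numbers define the \textbf{height pairing bundle}
\[
\E_{\langle z,w\rangle}=\O_{\Sbar}\Bigl(\sum_{s\in\Sbar}\langle Z,W\rangle_s\,[s]\Bigr).
\]
We prove the following.

\begin{maintheorem}[Theorem \ref{asymptotics}, Corollary \ref{lear}, Proposition \ref{NT}]\label{main}
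In Setup \ref{setup}, suppose that $Z$ and $W$ are algebraically trivial on $X_K$.
\begin{enumerate}
\item For every $s_0\in\Sbar$, the function $h_\infty(t)+\langle Z,W\rangle_{s_0}\log|t|$ extends continuously over $t=0$.
\item There is a canonical isomorphism $[\BB_{Z,W},\|.\|]_{\Sbar}\cong\E_{\langle z,w\rangle}$ of $\Q$-line bundles.
\item Both bundles are isomorphic to the N\'eron--Tate bundle $(k^p_X)^{-1}\BB_{\langle\theta^p(z),\lambda^q_X\theta^q(w)\rangle}$, whose definition is recalled in \S\ref{secNT}.
\end{enumerate}
\end{maintheorem}

\begin{rem}
By Chow's moving lemma, any two algebraically trivial classes of codimensions $p,q$ on a smooth projective $k$-variety arise in this way after shrinking $S$. No semistability is required. Thus Theorem \ref{main} contains \cite[Theorem 1]{Chen}, in the complete form stated at the end of \S7 of that paper, without the hypothesis that Griffiths's conjecture holds. Like Chen's theorem, it does not cover his conjecture for arbitrary homologically trivial cycles.
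\end{rem}

\subsection{Earlier work}

For families of curves the result is due to Holmes and de Jong \cite{HdJ}. Chen's proof builds on their work and passes through higher Picard varieties, algebraic intermediate Jacobians, adelic line bundles and a comparison of biextensions.

Nakayama identified $\mu_0$ with Beilinson's cohomological local index \cite{Bei} for all homologically trivial cycles, first under the Hodge conjecture \cite{Nak1} and then unconditionally \cite{Nak2}. So what is new here is the proof, and we claim no priority for an unconditional formula. The argument of \cite{Nak2}, the shortest we know, computes the monodromy of Hain's variation of mixed Hodge structure. It takes the asymptotics themselves from \cite{BP}, and so depends on the admissibility of that variation and on the degeneration theory of admissible variations. To deduce Theorem \ref{main} from it, one must still match Beilinson's index with $\langle Z,W\rangle_{s_0}$. The introduction of \cite{Nak1} also credits Y.~Song with an analytic proof of the theorem stated there, and B.~Wang with related asymptotics. We know these two works only at second hand.

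For degenerating Riemann surfaces, the pairing of smooth forms used below was studied by Cao \cite{Cao}. He reduces to forms with zero integral on each component of the special fiber, and then applies the Dai--Yoshikawa asymptotics of small eigenvalues. We make the analogous reduction in every dimension, but need no information on the spectrum.

\subsection{The method}

On a compact K\"ahler manifold, exact forms $da,db$ of types $(p,p),(q,q)$ have a height pairing, and
\[
|\langle da,db\rangle_\infty|\leq 2\pi\,\|a\|_{L^2}\|b\|_{L^2}.
\]
The constant does not depend on the manifold. Hence the pairing stays bounded in a degeneration as soon as the two forms are exact on a neighborhood of the special fiber.

On a model where the closures of $Z$ and $W$ are disjoint, $h_\infty$ equals the fiberwise pairing of two smooth forms on the total space. Algebraic triviality provides vertical cycles whose addition makes these forms exact near the special fiber. By the Poincar\'e--Lelong formula, this addition changes the pairing by $\langle Z,W\rangle_{s_0}\log|t|$ and a continuous function.

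This argument occupies \S\S\ref{secarch}--\ref{secdeg} and determines $\mu_0$. We translate the result into line bundles in \S\ref{secbundles}. In \S\ref{seccont} the same inequality improves boundedness to continuity. A reader willing to quote \cite{BP} for the existence of $\mu_0$ can omit that section.

\subsection{Conventions}

\begin{itemize}
\item We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $dd^c\log|t|=\delta_0$. Forms are real, and all except Green forms are smooth. The $L^2$-norm of the restriction of a form $a$ to a K\"ahler manifold $M$ is $\|a\|_M$.
\item Picard groups are written additively.
\item If $\mathcal Y\to\Sbar$ is proper and $\Delta$ is a disc around $s$, then $\mathcal Y_\Delta$ is the preimage of $\Delta$. By proper base change, for cohomology with rational or real coefficients,
\begin{equation}\label{tube}
H^*(\mathcal Y_s)=\varinjlim_{\Delta}H^*(\mathcal Y_\Delta).
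\end{equation}
\end{itemize}

\section{The archimedean height pairing of smooth forms}\label{secarch}

In this section $M$ is a projective manifold of dimension $n$ with a K\"ahler metric. The first lemma is the usual proof of the $dd^c$-lemma, keeping track of the norm.

\begin{lem}\label{hodge}
Let $a$ be a form on $M$ such that $da$ has type $(p,p)$. Then $a=c+d^cu$, where $c$ is closed, $u$ has type $(p-1,p-1)$ and $\|du\|_M\leq2\pi\|a\|_M$.
\end{lem}

\begin{proof}
Let $G$ be the Green operator. The Hodge decomposition writes $a$ as the orthogonal sum of a closed form $c$ and $d^*Gda$. The form $Gda$ is closed and of pure type, hence $d^c$-closed. The K\"ahler identity $d^*=2\pi[\Lambda,d^c]$ therefore gives $d^*Gda=d^cu$ with $u=-2\pi\Lambda Gda$. As $\partial u$ and $\bar\partial u$ are orthogonal, $\|du\|_M=2\pi\|d^cu\|_M\leq2\pi\|a\|_M$.
\end{proof}

\begin{defn}
Let $\omega,\eta$ be exact forms of types $(p,p),(q,q)$. By Lemma \ref{hodge} we can write $\omega=dd^cu$ and $\eta=dd^cv$. The \textbf{height pairing} of $\omega$ and $\eta$ is
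\[
\langle\omega,\eta\rangle_\infty=-\int_Mu\wedge\eta=-\int_M\omega\wedge v.
\]
The two integrals agree by Stokes' theorem, so they depend neither on $u$ nor on $v$.
\end{defn}

\begin{prop}\label{CS}
If $\omega=da$ and $\eta=db$, then $|\langle\omega,\eta\rangle_\infty|\leq2\pi\|a\|_M\|b\|_M$.
\end{prop}

\begin{proof}
With $u$ as in Lemma \ref{hodge}, we have $\langle\omega,\eta\rangle_\infty=-\int_M u\wedge db=\int_M du\wedge b$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{void}[Green forms]\label{green}
A \textbf{Green form} for a $\Q$-cycle $T$ of codimension $r$ is an integrable $(r-1,r-1)$-form $g_T$, smooth outside $|T|$, such that the current
\[
\omega_T=\delta_T-dd^cg_T
\]
is a smooth form. Then $\omega_T$ is closed and represents the cohomology class of $T$. On a projective manifold every $T$ has a Green form of logarithmic type. The restriction of such a form to a smooth subvariety meeting $|T|$ properly is a Green form for the intersection cycle \cite[Theorems 1.3.5 and 2.1.4]{GS}. Multiplying $g_T$ by a smooth function equal to $1$ near $|T|$ changes it by a smooth form. We can therefore take $g_T$ supported in any given neighborhood of $|T|$ and keep the restriction property.

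For disjoint homologically trivial cycles $Z,W$ on $M$ of codimensions $p,q$, the \textbf{archimedean height pairing} is $\langle Z,W\rangle_\infty=-\int_Zg$, where $g$ is any Green form for $W$ with $dd^cg=\delta_W$.
\end{void}

\begin{lem}\label{smoothing}
If $g_Z$ and $g_W$ have disjoint supports, then $\langle Z,W\rangle_\infty=\langle\omega_Z,\omega_W\rangle_\infty$.
\end{lem}

\begin{proof}
The support of $g_T$ contains $|T|$ and the support of $\omega_T$. Write $\omega_W=dd^cv$ and take $g=g_W+v$. Then
\[
\int_Zg=\int_Zv=\int_M\omega_Z\wedge v+\int_Mg_Z\wedge\omega_W=\int_M\omega_Z\wedge v.\qedhere
\]
\end{proof}

\section{The geometric height pairing}\label{secgeom}

We return to Setup \ref{setup}, and assume from now on that $Z$ and $W$ are algebraically trivial on $X_K$. The definitions follow Kahn \cite{Kahn}.

\begin{void}[Admissible liftings]\label{admissible}
A \textbf{regular model} of a smooth proper connected $k$-scheme is a smooth complex variety, proper and flat over $\Sbar$, with that generic fiber. A cycle on it is \textbf{vertical} if it lies in finitely many closed fibers. A $\Q$-cycle, or its class, is \textbf{admissible} if it has intersection number zero with every vertical cycle of complementary dimension. Pullback and pushforward along an $\Sbar$-morphism of regular models preserve vertical classes. By the projection formula, they also preserve admissible classes.

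Let $\bar f\colon\X\to\Sbar$ be a regular model of $X_k$. A \textbf{lifting} of $Z$ is the sum of the closure $\overline Z$ of $Z_k$ in $\X$ and a vertical $\Q$-cycle.
\end{void}

The construction in the next lemma is that of K\"unnemann \cite[Lemma 8.1]{Kue} and Kahn \cite[Theorem 5.6]{Kahn}. We need its effect on cohomology.

\begin{lem}\label{lifting}
On every regular model $\X$ there is a lifting $Z^h$ of $Z$ whose class in $H^{2p}(\X_\Delta,\Q)$ vanishes for a small disc $\Delta$ around any point of $\Sbar$. In particular $Z^h$ is admissible. The same holds for $W$.
\end{lem}

\begin{proof}
By algebraic triviality \cite[Example 10.3.2]{Ful}, the cycle $Z_K$ is a sum of cycles $\pi_{2*}\pi_1^*(P-Q)$. Here $P,Q$ are points of a smooth projective connected curve $C$, and $\pi_1,\pi_2$ are the projections of a subvariety $V\subset C\times X_K$ dominating $C$. These data are defined over a finite extension $k'/k$. Pushing forward along $X_{k'}\to X_k$ writes $[k':k]Z_k$ as a sum of the same shape, with the $k'$-varieties $C,V$ regarded as $k$-schemes. It suffices to lift one term of this sum.

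Let $\mathcal C$ be a regular model of $C$. It is a surface fibered, with connected fibers, over the normalization of $\Sbar$ in $k'$. By Zariski's lemma \cite[Theorem 9.1.23]{Liu}, the kernel of the intersection form on the components of such a fiber is spanned by the fiber itself. Since $P-Q$ has degree zero, it therefore extends to a $\Q$-divisor $D$ on $\mathcal C$ of degree zero on every vertical curve. A class in $H^2$ of a compact curve is determined by its degrees on the components. So $[D]$ vanishes on each fiber, and by \eqref{tube} on $\mathcal C_\Delta$.

Let $\mathcal V$ be a resolution of the closure of $V$ in $\mathcal C\times_{\Sbar}\X$, with proper projections $\pi_1,\pi_2$. The cycle $\pi_{2*}\pi_1^*D$ lifts our term, and its class $\pi_{2*}\pi_1^*[D]$ vanishes on $\X_\Delta$.
\end{proof}

\begin{defn}\label{localpairing}
Liftings $Z',W'$ of $Z,W$ meet in only finitely many fibers. Their refined product \cite[\S8.1]{Ful} is a class of $0$-cycles on $|Z'|\cap|W'|$, and we write $(Z'\cdot W')_s$ for the degree of its part over $s\in\Sbar$. For admissible liftings we put
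\[
\langle Z,W\rangle_s=(Z^h\cdot W^h)_s.
\]
\end{defn}

This number depends neither on the liftings nor on the model. Indeed, any two regular models are dominated by a third. If $\pi\colon\X'\to\X$ is a morphism of models of $X_k$ and $Z',W'$ are admissible liftings on $\X'$, then
\[
(Z'\cdot W')_s=(Z'\cdot\pi^*W^h)_s=(\pi_*Z'\cdot W^h)_s=(Z^h\cdot W^h)_s.
\]
Here $\pi^*W^h$ is represented by a cycle on $\pi^{-1}|W^h|$. The outer equalities hold because $W'-\pi^*W^h$ and $\pi_*Z'-Z^h$ are vertical, and the middle one is the projection formula \cite[Proposition 8.1.1(c)]{Ful}.

\begin{void}[A model separating the cycles]\label{good}
We may thus take $\Sbar$ projective and choose the model. Start from any projective compactification of $X$ over $\Sbar$, and blow up the scheme-theoretic intersection of the closures of $|Z|$ and $|W|$. Their strict transforms are disjoint \cite[Exercise II.7.12]{Har}. Now apply Hironaka's resolution, without modifying $X$. We obtain a smooth projective model $\X\supset X$ such that
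\[
|\overline Z|\cap|\overline W|=\emptyset
\]
and the support of every fiber is a simple normal crossing divisor.
\end{void}

\section{Degeneration of the pairing}\label{secdeg}

Fix a model $\X$ as in \ref{good} and a K\"ahler metric on it. Submanifolds carry the induced metric. Let $\Delta$ be a disc around $s_0$ with coordinate $t$, which we shrink freely. We write $X_t$ for the fiber of $\X$ over $t$. For forms $\omega,\eta$ of types $(p,p),(q,q)$ which are exact on each $X_t$ with $t\neq0$, let $\langle\omega,\eta\rangle_t$ be the height pairing of their restrictions. For functions on $\Delta\smallsetminus\{0\}$, the sign $\equiv$ means that the difference has a finite limit at $0$.

\begin{lem}\label{log}
The map $s\mapsto\log|t\circ\bar f-s|$ is continuous from $\Delta$ to $L^1_{\mathrm{loc}}(\X_\Delta)$.
\end{lem}

\begin{proof}
Let $s_j\to s$. The corresponding plurisubharmonic functions are uniformly bounded above and converge pointwise to finite values outside $X_s$. Such a sequence is relatively compact in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}, and its only possible limit point is the pointwise limit.
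\end{proof}

\begin{lem}\label{vertical}
Let $F$ be a $\Q$-cycle of codimension $q$ on $\X$ supported in $X_0$, with Green form $g_F$. Let $\omega$ be a closed $(p,p)$-form on $\X$ which is exact on each $X_t$ with $t\neq0$. Then
\[
\langle\omega,\omega_F\rangle_t\equiv\Bigl(\int_F\omega\Bigr)\log|t|.
\]
The same holds with $p$ and $q$ exchanged.
\end{lem}

\begin{proof}
On $X_t$ we have $\omega_F=-dd^cg_F$, so the left side is $I(t)=\int_{X_t}\omega\wedge g_F$. This function is smooth for $t\neq0$. By Fubini's theorem it is locally integrable on $\Delta$ and represents $\bar f_*(\omega\wedge g_F)$. Hence
\[
dd^cI=\Bigl(\int_F\omega\Bigr)\delta_0-\bar f_*(\omega\wedge\omega_F).
\]
After shrinking $\Delta$, the measure $\bar f_*(\omega\wedge\omega_F)$ has the potential
\[
U(s)=\int_{\X_\Delta}\log|t\circ\bar f-s|\;\omega\wedge\omega_F,
\]
which is continuous by Lemma \ref{log}. By Weyl's lemma, $I-(\int_F\omega)\log|t|+U$ extends to a harmonic function on $\Delta$.
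\end{proof}

\begin{prop}\label{exact}
Let $\omega=da$ and $\eta=db$ be exact forms on $\X_\Delta$ of types $(p,p)$ and $(q,q)$. Then $\langle\omega,\eta\rangle_t$ is bounded near $0$. Moreover, it has a limit at $0$.
\end{prop}

\begin{proof}
The forms $a,b$ are bounded near $X_0$, and restriction to $X_t$ does not increase pointwise norms. The volume of $X_t$ is constant because the K\"ahler form is closed. So $\|a\|_{X_t}$ and $\|b\|_{X_t}$ are bounded, and Proposition \ref{CS} gives the first claim. The second is proved in \S\ref{seccont}.
\end{proof}

\begin{thm}\label{asymptotics}
We have $h_\infty(t)+\langle Z,W\rangle_{s_0}\log|t|\equiv0$.
\end{thm}

\begin{proof}
Choose Green forms for $\overline Z$ and $\overline W$ on $\X$ as in \ref{green}, with disjoint supports. For small $t\neq0$ they restrict to Green forms for $Z_t$ and $W_t$, so Lemma \ref{smoothing} gives
\[
h_\infty(t)=\langle\omega_{\overline Z},\omega_{\overline W}\rangle_t.
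\]
Over $\Delta$, write the liftings of Lemma \ref{lifting} as $Z^h=\overline Z+E$ and $W^h=\overline W+F$, with $E,F$ supported in $X_0$. The forms $\omega_{\overline Z}+\omega_E$ and $\omega_{\overline W}+\omega_F$ are exact on $\X_\Delta$. By Proposition \ref{exact} and Lemma \ref{vertical},
\begin{align*}
0&\equiv\langle\omega_{\overline Z}+\omega_E,\ \omega_{\overline W}+\omega_F\rangle_t\\
&=h_\infty(t)+\langle\omega_{\overline Z},\omega_F\rangle_t+\langle\omega_E,\ \omega_{\overline W}+\omega_F\rangle_t\\
&\equiv h_\infty(t)+(\overline Z\cdot F+E\cdot W^h)_{s_0}\log|t|.
\end{align*}
As $\overline Z$ and $\overline W$ are disjoint, the last coefficient is $(Z^h\cdot W^h)_{s_0}$.
\end{proof}

\begin{rem}
With only the boundedness in Proposition \ref{exact}, the same computation gives $h_\infty(t)=-\langle Z,W\rangle_{s_0}\log|t|+O(1)$. This already shows that $\mu_0=\langle Z,W\rangle_{s_0}$.
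\end{rem}

\section{Comparison of the three line bundles}\label{secbundles}

\subsection{Biextension height vs.\ geometric height}

\begin{cor}\label{lear}
There is a unique isomorphism $[\BB_{Z,W},\|.\|]_{\Sbar}\cong\E_{\langle z,w\rangle}$ taking $1_{Z,W}$ to the canonical rational section $1$.
\end{cor}

\begin{proof}
Both sides are obtained by restriction from the case where $\Sbar$ is projective, so we assume this. Let $\Gamma=\sum_s\langle Z,W\rangle_s[s]$, and choose $m\geq1$ with $m\Gamma$ integral. Since $h_\infty$ is smooth on $S$, Theorem \ref{asymptotics} shows that $\Gamma$ is supported outside $S$. Identify $\BB_{Z,W}^{\otimes m}$ with $\O(m\Gamma)|_S$ by $1_{Z,W}^{\otimes m}\mapsto1$.

Near $s_0$, the bundle $\O(m\Gamma)$ is generated by $t^{-m\langle Z,W\rangle_{s_0}}$. By \eqref{hain}, minus the logarithm of the norm of this generator is $m(h_\infty+\langle Z,W\rangle_{s_0}\log|t|)$. By Theorem \ref{asymptotics} the metric extends continuously, so $\O(\Gamma)$ is the Lear extension.
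\end{proof}

\begin{rem}
In \cite[\S7]{Chen} the biextension bundle is pulled back from the algebraic part $\iota\colon J_a\hookrightarrow J$ of the intermediate Jacobian. This gives the same metrized bundle, because the Poincar\'e bundles satisfy $(\iota\times1)^*\mathcal P_J\cong(1\times\iota^\vee)^*\mathcal P_{J_a}$ isometrically.
\end{rem}

\subsection{N\'eron--Tate height vs.\ geometric height}\label{secNT}

Part (3) of Theorem \ref{main} is Chen's function field version of a theorem of K\"unnemann \cite[Theorem 8.2]{Kue}. It played no role above. We prove it, as they do, by moving the pairing along correspondences.

\begin{void}[Higher Picard varieties]\label{saito}
H.~Saito \cite[Theorem 3.6 and \S4]{Sai} constructs an abelian variety $A=\Pic^p_{X_K}$, a homomorphism $\theta^p\colon\CH^p_\alg(X_K)\to A(K)$, an integer $k^p_X\geq1$ and a Poincar\'e cycle $\alpha\in\CH^p(A\times X_K)$ such that:
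\begin{enumerate}
\item[(i)] $\ker\theta^p$ consists of the classes killed by every correspondence with values in $\CH^1$ of a smooth projective $K$-variety;
\item[(ii)] $\theta^p\alpha_*([x]-[0])=k^p_X\,x$ for all $x\in A(K)$.
\end{enumerate}
The morphism $\lambda^q_X\colon\Pic^q_{X_K}\to A^\vee$ is defined by $\lambda^q_X\theta^q(w)=\alpha^*w\in\Pic^0(A)$.
\end{void}

\begin{void}[The N\'eron--Tate bundle]\label{NTdef}
Suppose that $A$, $x\in A(K)$ and $y\in A^\vee(K)$ are defined over $k$. Let $\NN,\NN'$ be the identity components of the N\'eron models of $A,A^\vee$ over $\Sbar$. Let $\PP$ be the extension of the Poincar\'e bundle to $\NN\times_{\Sbar}\NN'$ rigidified along the zero section. Choose $m\geq1$ such that $mx,my$ extend to sections $\sigma,\tau$ of $\NN,\NN'$. Following \cite[\S III.3]{MB}, one sets
\[
\BB_{\langle x,y\rangle}=m^{-2}(\sigma,\tau)^*\PP\in\Pic(\Sbar)_\Q.
\]
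In general one forms this bundle over any finite extension $k'/k$ over which the data are defined, pushes it forward to $\Sbar$ and divides by $[k':k]$.
\end{void}

\begin{void}[Functoriality]\label{functoriality}
In $\Pic(\Sbar)_\Q$ we have $\E_{\langle z,w\rangle}=\bar f_*(z'\cdot w')$ for any classes $z',w'$ on a regular model which extend $z,w$, provided one of them is admissible. This is because two extensions differ by a vertical class. In particular $\E$ is bilinear on algebraically trivial classes. For a correspondence $\beta$ from a smooth projective $k$-variety $T$ to $X_k$, and algebraically trivial classes of the appropriate codimensions, we have
\begin{equation}\label{adjoint}
\E_{\langle\beta_*\gamma,w\rangle}=\E_{\langle\gamma,\beta^*w\rangle}.
\end{equation}
Indeed, we may take $\beta$ to be a subvariety. Resolve its closure in the fiber product of regular models of $T$ and $X_k$, and let $\pi_1,\pi_2$ be the projections. By \ref{admissible}, both sides are the pushforward of $\pi_1^*\gamma^h\cdot\pi_2^*w^h$ to $\Sbar$.

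Likewise, pull $z^h,w^h$ back to a regular model of $X_{k'}$ dominating $\X$. The projection formula shows that the bundle $\E$ formed over a finite extension $k'$ pushes forward to $[k':k]\,\E_{\langle z,w\rangle}$.
\end{void}

\begin{prop}\label{NT}
Put $x=\theta^p(z)$ and $y=\lambda^q_X\theta^q(w)$. Then $k^p_X\,\E_{\langle z,w\rangle}\cong\BB_{\langle x,y\rangle}$.
\end{prop}

\begin{proof}
Over $K$, write $w=\sum\beta_{i*}\gamma_i$, where the $\gamma_i$ are divisors of degree zero on curves and the $\beta_i$ are correspondences. By \ref{NTdef} and \ref{functoriality} we may enlarge $k$, and so assume that this relation and $A,\alpha,x,y$ are defined over $k$. Take $m,\sigma,\tau$ as in \ref{NTdef} and put $\xi=[mx]-[0]$. By \ref{saito}, the class $mk^p_Xz-\alpha_*\xi$ is killed by $\theta^p$, hence by every $\beta_i^*$. By \eqref{adjoint} it pairs trivially with $w$. Applying \eqref{adjoint} to $\alpha$, we get
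\[
m^2k^p_X\,\E_{\langle z,w\rangle}=\E_{\langle\alpha_*\xi,mw\rangle}=\E_{\langle\xi,my\rangle}.
\]

By Nagata and Hironaka, $A$ has a regular model containing $\NN$ as an open subset. Let $L$ be an admissible $\Q$-line bundle on it extending $my$, and write $e$ for zero sections. Then $\E_{\langle\xi,my\rangle}=\sigma^*L-e^*L$.

The fibers of $\NN$ and $\NN'$ are integral, so a $\Q$-line bundle on either which is trivial on the generic fiber comes from $\Sbar$. This applies to $L|_\NN-(1\times\tau)^*\PP$. It also applies to $(e\times1)^*\PP$, which is then trivial by the rigidification. Therefore
\[
\sigma^*L-e^*L=(\sigma,\tau)^*\PP-(e,\tau)^*\PP=m^2\BB_{\langle x,y\rangle}.\qedhere
\]
\end{proof}

\section{From boundedness to continuity}\label{seccont}

It remains to prove that the limit in Proposition \ref{exact} exists. We keep the notation of \S\ref{secdeg} and write $X_0=\sum m_iY_i$, with $Y_i$ the irreducible components. Let $Y=\bigcup Y_i$, and let $\Sigma$ be the singular locus of $Y$. For a form $r$ on $\X_\Delta$ put $\|r\|_0^2=\sum m_i\|r\|_{Y_i}^2$.

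We begin with the classical continuity of fiber integrals.

\begin{lem}\label{fiber}
Let $\Omega$ be a $2n$-form and $r$ any form on $\X_\Delta$. As $t\to0$, we have $\int_{X_t}\Omega\to\sum m_i\int_{Y_i}\Omega$ and $\|r\|_{X_t}\to\|r\|_0$.
\end{lem}

\begin{proof}
By Lemma \ref{log} and the Poincar\'e--Lelong formula, $\delta_{X_t}\to\sum m_i\delta_{Y_i}$. This is the first claim. In particular the volume measures of the $X_t$ converge weakly to $\sum m_i\mathrm{vol}_{Y_i}$, which gives no mass to $\Sigma$.

For $x\notin\Sigma$, let $T_x$ be the tangent space of the reduced fiber through $x$. It varies continuously with $x$: near a point of $Y_i\smallsetminus\Sigma$ there are coordinates with $t\circ\bar f=z_1^{m_i}$, and then $T_x=\ker dz_1$. So the squared norm of $r|_{T_x}$ is bounded near $Y$ and continuous outside $\Sigma$. The integrals of such a function converge along with the measures.
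\end{proof}

The next lemma says that the decomposition of Lemma \ref{hodge} holds approximately on $\X_\Delta$.

\begin{lem}\label{approx}
Let $a$ be a form on $\X_\Delta$ with $da$ of type $(p,p)$, and let $\varepsilon>0$. After shrinking $\Delta$, we can write $a=c+d^cu+r$, where $c$ is closed, $u$ has type $(p-1,p-1)$ and $\|r\|_0<\varepsilon$.
\end{lem}

\begin{proof}
\emph{Step 1.} By Lemma \ref{hodge}, $a|_{Y_i}=c_i+d^cu_i$ with $c_i$ closed. On the compact K\"ahler manifold $Y_i\cap Y_j$, the closed form $c_i-c_j=d^c(u_j-u_i)$ is orthogonal to the harmonic forms, hence exact. The Mayer--Vietoris spectral sequence of a projective simple normal crossing variety degenerates at $E_2$ \cite[\S4]{GrS}, so the sequence
\[
H^{2p-1}(Y,\R)\to\bigoplus_iH^{2p-1}(Y_i,\R)\to\bigoplus_{i<j}H^{2p-1}(Y_i\cap Y_j,\R)
\]
is exact. By \eqref{tube}, the classes $[c_i]$ therefore come from a single closed form $c'$ on $\X_\Delta$. Thus there are forms $v_i$ on $Y_i$ with
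\[
(a-c')|_{Y_i}=dv_i+d^cu_i.
\]

\emph{Step 2.} We move $u_i,v_i$ away from $\Sigma$ by the standard logarithmic cutoff. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $|s_j|$ be the norm of the canonical section of $\O(Y_j)$ in a smooth hermitian metric. For $N\geq1$, define a smooth function on $Y_i$ by
\[
\rho_i=\prod_{j\neq i}\chi\Bigl(\frac{\log|s_j|}{N}\Bigr).
\]
It vanishes near $Y_i\cap\Sigma$ and tends to $1$ outside $\Sigma$ as $N\to\infty$. Since each $Y_j$ meets $Y_i$ transversally,
\[
\|d\rho_i\|_{Y_i}^2=O\Bigl(\frac1{N^2}\int_{e^{-2N}}^{e^{-N}}\frac{dx}{x}\Bigr)=O\Bigl(\frac1N\Bigr).
\]
The forms $\rho_iu_i$ and $\rho_iv_i$ have compact support in $Y_i\smallsetminus\Sigma$. Using a partition of unity and local holomorphic projections, we find forms $u,v$ on $\X_\Delta$, with $u$ of type $(p-1,p-1)$, which restrict to $\rho_iu_i$ and $\rho_iv_i$ on every $Y_i$. Put $c=c'+dv$ and $r=a-c-d^cu$. Then
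\[
r|_{Y_i}=(1-\rho_i)(dv_i+d^cu_i)-d\rho_i\wedge v_i-d^c\rho_i\wedge u_i,
\]
which tends to $0$ in $L^2$ as $N\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{exact}]
Write $a=c+d^cu+r$ as in Lemma \ref{approx}. Then $dr=\omega-dd^cu$ has type $(p,p)$, and
\[
\langle\omega,\eta\rangle_t=-\int_{X_t}u\wedge\eta+\langle dr,db\rangle_t.
\]
The first term converges by Lemma \ref{fiber}. By Proposition \ref{CS} and Lemma \ref{fiber}, the upper limit of the absolute value of the second is at most $2\pi\varepsilon\|b\|_0$. So the upper and lower limits of $\langle\omega,\eta\rangle_t$ differ by at most $4\pi\varepsilon\|b\|_0$. Since $\varepsilon$ is arbitrary, they agree.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
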